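\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\newcommand{\lie}{\mathfrak g}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\scl}{scl}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title{Minimal metrics, commutators and Banach--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Rosendal, a compatible left-invariant metric on a topological group is minimal exactly when $n\cdot d(g,1)\leqslant K\cdot d(g^n,1)$ for some constant $K$ whenever the left-hand side is small. We show that, if $K<2$, the metric also satisfies Gleason's commutator estimate, without any compactness assumption. The bound is optimal: there is a contractible Polish group with $K=2$ all of whose continuous homomorphisms to Banach--Lie groups are trivial.

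From this we obtain a characterisation of Banach--Lie groups. They are the completely metrisable groups that have locally dense squares and a metric with $K<2$.

We also describe the groups admitting a minimal metric without reference to any metric and, answering a question of Rosendal, show that the Polish ones form a Borel class.
\end{abstract}

\maketitle

This note compares two properties of a topological group, that of having a canonical local Lipschitz geometry and that of being a Lie group. For locally compact groups they coincide, by the solution of Hilbert's fifth problem. Our aim is to see how much of this survives without local compactness.

All topological groups will be Hausdorff, and a metric is {\em compatible} if it induces the topology. Given a left-invariant metric $d$, we write
$$
\norm g=d(g,1),\qquad B(\alpha)=\{g\mid \norm g\leqslant \alpha\},
$$
so that $d(g,h)=\norm{g\inv h}$. We also write $\cj ug=ugu\inv$ and $[g,h]=ghg\inv h\inv$.

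Following C. Rosendal \cite{rosendal}, a compatible left-invariant metric $d$ on $G$ is called {\em minimal} if every compatible left-invariant metric $\partial$ satisfies $d\leqslant L\cdot\partial$ on some identity neighbourhood, for some constant $L$. Two minimal metrics are locally bi-Lipschitz equivalent, and this is the sense in which they provide a canonical geometry. We shall compare minimality with the following two conditions.

\begin{defi}
A compatible left-invariant metric $d$ has {\em growth constant} $K\geqslant1$ if there is $\eps>0$ so that, for all $g$ and all $n\geqslant 1$,
$$
n\norm g\leqslant \eps\;\;\Rightarrow\;\; n\norm g\leqslant K\norm{g^n}.
$$
It is a {\em Gleason metric} if it has some growth constant and, for some $C$ and all $g,h$ in some identity neighbourhood,
$$
\norm{[g,h]}\leqslant C\norm g\norm h.
$$
\end{defi}

The main theorem of \cite{rosendal} states that a compatible left-invariant metric is minimal if and only if it has some growth constant, and also if and only if there is an open set $U\ni1$ so that
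\begin{equation}\label{escape}
g,g^2,\ldots,g^n\in U\;\;\Rightarrow\;\;\norm g\leqslant \frac1n.
\end{equation}
Gleason metrics were named by T. Tao \cite{tao} for their role in the work of A. Gleason \cite{gleason}. On a locally compact group, every metric with a growth constant is Gleason and the group is then a Lie group \cite{tao}; see also the recent survey \cite{survey}. The proof of the commutator estimate there uses convolution with respect to Haar measure. Our main result shows that, in general, the estimate depends on the size of the growth constant, and it determines the exact threshold.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item On any topological group, a compatible left-invariant metric with a growth constant $K<2$ is a Gleason metric.
\item There is a non-trivial contractible Polish group $G$ with a compatible bi-invariant metric of growth constant $2$, so that every continuous homomorphism from $G$ to a group admitting a Gleason metric is trivial.
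\end{enumerate}
\end{thm}

The closest earlier result to part (1) is the theorem of D. H. J. Polymath \cite{polymath} that a group with a length function satisfying $\ell(g^n)=n\ell(g)$ for all $g$ and $n\geqslant1$ is abelian. This is the global version of the case $K=1$. Our argument starts from their splitting lemma and extends their theorem to the optimal range $K<2$; see Proposition \ref{global}.

Let us say that $G$ has {\em locally dense squares} if, for every identity neighbourhood $W$, the closure of $\{g^2\mid g\in W\}$ is an identity neighbourhood. Building on work of C. Chevalley \cite{chevalley} and P. Enflo \cite{enflo}, Rosendal showed that, in a completely metrisable group with a minimal metric and locally dense squares, all elements close to $1$ lie on one-parameter subgroups. With Theorem \ref{main}, we obtain a Lie group structure.

\begin{thm}\label{lie}
The following conditions are equivalent for a topological group $G$.
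\begin{enumerate}
\item $G$ is a real Banach--Lie group.
\item $G$ is completely metrisable, has locally dense squares and, for every $K>1$, admits a compatible left-invariant metric with growth constant $K$.
\item $G$ is completely metrisable, has locally dense squares and admits a compatible left-invariant metric with a growth constant $K<2$.
\item $G$ is completely metrisable, has locally dense squares and admits a Gleason metric.
\end{enumerate}
\end{thm}

In the classical results on the infinite-dimensional fifth problem, due to G. Birkhoff \cite{birkhoff} and Enflo \cite{enflo}, one starts from a Banach space chart in which the multiplication has some differentiability. In (3), no chart is given and the conditions on the metric involve only powers of single elements. The assumption on squares cannot be omitted, since the contractible group $L^1([0,1];\Z)$ has growth constant $1$ and no non-trivial one-parameter subgroups.

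By Theorems \ref{main}(2) and \ref{lie}, a Polish group with a minimal metric need not embed into any Banach--Lie group. So the groups admitting minimal metrics must be described differently. Rosendal \cite{rosendal} asked for a description that does not quantify over metrics and, specifically, whether the closed subgroups of a universal Polish group that admit a minimal metric form a Borel set. For a subset $U$ of a group, put
$$
U_n=\{g\mid g,g^2,\ldots,g^n\in U\}.
$$

\begin{thm}\label{existence}
The following conditions are equivalent for a topological group $G$.
\begin{enumerate}
\item $G$ admits a minimal metric.
\item There is an open set $U\ni1$ so that, for every identity neighbourhood $V$, there is $\delta>0$ with
$$
\frac1{n_1}+\ldots+\frac1{n_m}<\delta\;\;\Rightarrow\;\;U_{n_1}\cdots U_{n_m}\subseteq V.
$$
\item There are a symmetric open set $U\ni 1$ and $\delta>0$ so that the sets $U_n$ form a neighbourhood basis at $1$ and
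$$
\frac1{n_1}+\ldots+\frac1{n_m}<\delta\;\;\Rightarrow\;\;U_{n_1}\cdots U_{n_m}\subseteq U.
$$
\end{enumerate}
\end{thm}

This gives a positive answer to the question; see Corollary \ref{borel}.

On one point our results fall short of what one would like. The constant $2$ is optimal in Theorem \ref{main}, but we do not know whether any bound on $K$ is needed in Theorem \ref{lie}.

\begin{prob}\label{problem}
Is every completely metrisable group with a minimal metric and locally dense squares a Banach--Lie group?
\end{prob}

The answer is positive for solvable groups, by Corollary \ref{solvable}. In general, Theorem \ref{main}(2) shows that a positive solution would have to use the squares already in proving the commutator estimate.

We prepare the proof of Theorem \ref{main} with three lemmas. The first is a quantitative form of facts from \cite{rosendal}. Until the end of the proof of Corollary \ref{solvable}, when $d$ has growth constant $K$, as witnessed by $\eps$, we set
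$$
r=\frac\eps{8K},\qquad A=16K.
$$

\begin{lemma}\label{basic}
Suppose that $d$ has growth constant $K$.
\begin{enumerate}
\item[(a)] If $g,g^2,\ldots,g^n\in B(3r)$, then $n\norm g\leqslant\eps$.
\item[(b)] If $u\in B(r)$, then $\norm{\cj ug}\leqslant A\norm g$ and $\norm{[g,u]}=\norm{[u,g]}\leqslant 2A\norm g$ for all $g$.
\item[(c)] If $\sum_i\norm{h_i}\leqslant r$, then $d(g_1\cdots g_n,h_1\cdots h_n)\leqslant A\sum_id(g_i,h_i)$ for all $g_1,\ldots,g_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, let $m$ be maximal with $m\norm g\leqslant\eps$. Then $1\leqslant m<n$ and $m\norm g>\eps/2$, so $\norm{g^m}>\eps/2K=4r$, a contradiction.

(b) If $\norm g>r$, then $\norm{\cj ug}\leqslant\norm g+2r\leqslant3\norm g$. If $0<\norm g\leqslant r$, put $n=\lfloor r/\norm g\rfloor\geqslant r/(2\norm g)$. The first $n$ powers of $\cj ug$ lie in $B(3r)$, so $\norm{\cj ug}\leqslant\eps/n\leqslant A\norm g$ by (a). Finally, $[g,u]=g\cdot\cj u{(g\inv)}$.

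(c) Replace the $h_i$ by the $g_i$ one at a time, from the left. The $i$th replacement moves the product by $d(g_iu,h_iu)=\norm{u\inv g_i\inv h_iu}$, where $u=h_{i+1}\cdots h_n\in B(r)$. Now apply (b).
\end{proof}

The second lemma is the computation behind the splitting lemma of \cite{polymath}, specialised to a commutator. What is new is the way we use it. We keep the factors together in pairs, so that the $2n$th power of an element $\cj ux\cdot\cj v{(x\inv)}$ is expressed by only $n$ elements of the same kind, up to one error term.

\begin{lemma}\label{identity}
Let $x,u,v$ be elements of a group and put
$$
g=\cj ux\cdot\cj v{(x\inv)},\qquad z=\cj ux,\qquad y=vu\inv.
$$
Then, for every $n\geqslant1$,
$$
g^{2n}=c_{n-1}\cdots c_1c_0\cdot[z^n,y],
$$
where $c_k=\cj{a_k}{(x\inv)}\cdot\cj{b_k}x$ with $a_k=z^{n-k}v$ and $b_k=z^{n-k}g^{2k}u$.
\end{lemma}

\begin{proof}
Note that $g=[z,y]$, so $zyz\inv=gy$. Set $P_k=z^{n-k}g^{2k}yz^{k-n}$. Then
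\[\begin{split}
c_kP_k
&=z^{n-k}\cdot yz\inv y\inv\cdot g^{2k}zg^{-2k}\cdot g^{2k}y\cdot z^{k-n}\\
&=z^{n-k-1}\cdot[z,y]\cdot g^{2k}\cdot zyz\inv\cdot z^{k+1-n}\\
&=P_{k+1}.
\end{split}\]
Hence $g^{2n}y=P_n=c_{n-1}\cdots c_0\cdot z^nyz^{-n}$.
\end{proof}

The role of the number $2$ is most easily seen in the global setting. A {\em pseudo-length function} on a group is a non-negative function $\ell$ with $\ell(1)=0$, $\ell(g\inv)=\ell(g)$ and $\ell(gh)\leqslant\ell(g)+\ell(h)$.

\begin{prop}\label{global}
Let $\ell$ be a pseudo-length function on a group and suppose that, for some $K<2$, we have $n\ell(g)\leqslant K\ell(g^n)$ for all $g$ and $n\geqslant1$. Then $\ell$ vanishes on the commutator subgroup.
\end{prop}

\begin{proof}
From $n\ell(\cj ug)\leqslant K\big(n\ell(g)+2\ell(u)\big)$ for all $n$, we get $\ell(\cj ug)\leqslant K\ell(g)$. So, for a fixed element $w$, the number
$$
D=\sup\big\{\ell\big(\cj ux\cdot\cj v{(x\inv)}\big)\mid x\in\{w,w\inv\},\ u,v\text{ arbitrary}\big\}
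$$
is finite. For $g=\cj ux\cdot\cj v{(x\inv)}$ as in this supremum, Lemma \ref{identity} gives
$$
2n\ell(g)\leqslant K\ell(g^{2n})\leqslant K\big(nD+(K+1)\ell(y)\big).
$$
Letting $n\to\infty$, we find that $D\leqslant\frac K2D$. Thus $D=0$ and $\ell([w,v])=0$ for all $v$.
\end{proof}

In the local setting, we cannot let $n$ tend to infinity and the argument will only show that $\norm{[u,x]}=o(\norm x)$. The third lemma improves this to a bilinear estimate.

\begin{lemma}\label{bootstrap}
Suppose that $d$ has growth constant $K$ and that $0<t\leqslant r$. Let $g,h\in B(t/2A)$ and $c=[g,h]$, so that $c\in B(t)$. If
$$
d(\cj uc,c)\leqslant\frac{\norm c}{2AK}
$$
for every power $u$ of $h$ lying in $B(t)$, then $\norm c\leqslant\frac{16KA^2}t\norm g\norm h$.
\end{lemma}

\begin{proof}
We may assume that $h\neq1$. Put $n=\big\lfloor\frac t{2A\norm h}\big\rfloor\geqslant\frac t{4A\norm h}$. Then $h,\ldots,h^n\in B(t)$ and, by Lemma \ref{basic}(b), $n\norm c\leqslant2An\norm h\leqslant t$. Since
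$$
[g,h^n]=c\cdot\cj hc\cdots\cj{h^{n-1}}c,
$$
Lemma \ref{basic}(c) gives $d([g,h^n],c^n)\leqslant n\norm c/2K$. Therefore
$$
\frac{n\norm c}K\leqslant\norm{c^n}\leqslant\norm{[g,h^n]}+\frac{n\norm c}{2K}\leqslant2A\norm g+\frac{n\norm c}{2K},
$$
and so $\norm c\leqslant4KA\norm g/n\leqslant16KA^2\norm g\norm h/t$.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
We may assume that the group is not discrete. For $0<t\leqslant r$, put
$$
\theta(t)=\sup\Big\{\frac{\norm{\cj ux\cdot\cj v{(x\inv)}}}{\norm x}\;\Big|\;x,u,v\in B(t),\ x\neq1\Big\}.
$$
This function is non-decreasing and bounded by $2A$. We claim that
\begin{equation}\label{theta}
\theta(t)\leqslant\frac K2\,\theta(T)+32KA^2\,\frac tT
\end{equation}
whenever $T\leqslant r$ and $t\leqslant T/8A$.

Indeed, let $x,u,v\in B(t)$ with $x\neq1$ and apply Lemma \ref{identity} with
$$
n=\Big\lfloor\frac T{8A\norm x}\Big\rfloor\geqslant\frac T{16A\norm x}.
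$$
In the notation of that lemma, $\norm z\leqslant A\norm x$, $\norm g\leqslant2A\norm x$ and $\norm y\leqslant2t$. So, for $0\leqslant k<n$,
$$
\norm{a_k},\norm{b_k}\leqslant n\norm z+2n\norm g+t\leqslant\frac{5T}8+t\leqslant T,
$$
whence $\norm{c_k}\leqslant\theta(T)\norm x$. Also $z^n\in B(r)$, so $\norm{[z^n,y]}\leqslant4At$. As $2n\norm g\leqslant T\leqslant\eps$, the growth condition applies and gives
$$
2n\norm g\leqslant K\norm{g^{2n}}\leqslant K\big(n\theta(T)\norm x+4At\big).
$$
Dividing by $2n\norm x\geqslant T/8A$, we obtain (\ref{theta}).

Let $\theta_0=\lim_{t\to0}\theta(t)$. Letting first $t$ and then $T$ tend to $0$ in (\ref{theta}), we get $\theta_0\leqslant\frac K2\theta_0$. As $K<2$, it follows that $\theta_0=0$. Fix $t\leqslant r$ with $\theta(t)\leqslant1/2AK$. For all $u,c\in B(t)$, we then have
$$
d(\cj uc,c)=\norm{\cj u{(c\inv)}\cdot c}\leqslant\frac{\norm c}{2AK}.
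$$
So Lemma \ref{bootstrap} yields the commutator estimate on $B(t/2A)$.
\end{proof}

For the second part, we use stable commutator length; see \cite{calegari} for background. For $g\in[\Gamma,\Gamma]$, this is $\scl_\Gamma(g)=\lim_n{\rm cl}(g^n)/n$, where ${\rm cl}(f)$ is the least number of commutators with product $f$. It is invariant under conjugation and inversion, and $\scl_\Gamma(g^n)=n\scl_\Gamma(g)$ for $n\geqslant1$. We need two theorems about it.

First, by A. Duncan and J. Howie \cite{duncan}, $\scl_F(g)\geqslant\frac12$ whenever $F$ is free and $1\neq g\in[F,F]$. Secondly, by C. Bavard \cite{bavard}, $2\scl_\Gamma(g)$ is the supremum of $\phi(g)$ over all $\phi\colon\Gamma\to\R$ that are homomorphisms on cyclic subgroups and satisfy $|\phi(ab)-\phi(a)-\phi(b)|\leqslant1$ for all $a,b$. In particular, for $g,h\in[\Gamma,\Gamma]$,
\begin{equation}\label{scl}
2\scl_\Gamma(gh)\leqslant2\scl_\Gamma(g)+2\scl_\Gamma(h)+1.
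\end{equation}
Adding a constant to absorb such a defect is a device also used in \cite{polymath}, while the passage to a group of functions on $[0,1]$ goes back to S. Hartman and J. Mycielski \cite{hartman}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $F_k$ be the free group on generators $x_s$, $s\in\{0,1\}^k$, and embed $F_k$ into $F_{k+1}$ by $x_s\mapsto[x_{s0},x_{s1}]$. This is injective, since the images of the generators are non-trivial elements of distinct free factors. The union $\Gamma=\bigcup_kF_k$ is countable and equal to its commutator subgroup. If $g\neq1$ and $g^n$ is a product of $m$ commutators in $\Gamma$, then the same holds in some $F_k$ with $g\in[F_k,F_k]$, and so $m\geqslant\scl_{F_k}(g^n)\geqslant n/2$. Thus $\scl_\Gamma(g)\geqslant\frac12$ for all $g\neq1$.

Define $\ell(1)=0$ and $\ell(g)=2\scl_\Gamma(g)+1$ for $g\neq1$. By (\ref{scl}), $\ell$ is a conjugacy invariant pseudo-length function. Moreover, for $g\neq1$, we have $2\leqslant\ell(g)\leqslant4\scl_\Gamma(g)$ and hence
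\begin{equation}\label{two}
n\ell(g)\leqslant4\scl_\Gamma(g^n)\leqslant2\ell(g^n).
\end{equation}

Let $G$ be the group of measurable maps $f\colon[0,1]\to\Gamma$ with
$$
\norm f=\int_0^1\ell(f(s))\,ds<\infty,
$$
taken modulo null sets and with pointwise multiplication. The metric $d(f,g)=\norm{f\inv g}$ is bi-invariant, so it makes $G$ a topological group. By (\ref{two}), it has growth constant $2$.

If $\sum_kd(f_k,f_{k+1})<\infty$, then $f_k(s)$ is eventually constant for almost every $s$ and, by Fatou's lemma, $(f_k)$ converges in $G$ to its pointwise limit. So $d$ is complete. For $a\in\Gamma$ and an interval $I$, let $a_I\in G$ be equal to $a$ on $I$ and to $1$ elsewhere. The $a_I$ with $I$ having rational endpoints generate a countable dense subgroup, so $G$ is Polish. Replacing $f$ by $1$ on $[0,t]$, for $0\leqslant t\leqslant1$, defines a contraction of $G$.

Now let $\pi\colon G\to H$ be a continuous homomorphism, where $H$ has a Gleason metric, and let $\eps$ and $r$ be the constants of Lemma \ref{basic} for $H$. Pick $\delta>0$ so that $\norm{\pi(f)}\leqslant3r$ whenever $\norm f\leqslant\delta$. Applying Lemma \ref{basic}(a) with $n=\lfloor\delta/\norm f\rfloor$, we see that $\norm{\pi(f)}\leqslant L\norm f$ for all such $f$, where $L=2\eps/\delta$.

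Given $a,b\in\Gamma$ and an interval $I$, cut $I$ into intervals $I_1,\ldots,I_n$ of equal length. Then $[a,b]_I=\prod_j[a_{I_j},b_{I_j}]$ and so, for large $n$,
$$
\norm{\pi([a,b]_I)}\leqslant\sum_{j=1}^nC\norm{\pi(a_{I_j})}\norm{\pi(b_{I_j})}\leqslant\frac{CL^2\ell(a)\ell(b)}n.
$$
Hence $\pi([a,b]_I)=1$. Since $\Gamma$ is generated by commutators, $\pi$ is trivial on a dense subgroup and therefore on $G$.
\end{proof}

The pair $(\Gamma,\ell)$ shows that Proposition \ref{global} also fails for $K=2$. On the other hand, the group $G$ does not answer Problem \ref{problem}. A non-trivial commutator $a\in\Gamma$ has $\scl_\Gamma(a)=\frac12$ and so is not a square, whence $a_I$ is not a limit of squares for any interval $I$ of positive length.

Lemma \ref{bootstrap} holds for all growth constants, and so it can also be used when $K\geqslant2$.

\begin{cor}\label{solvable}
A minimal metric on $G$ is Gleason provided that its restriction to $[G,G]$ is. In particular, every minimal metric on a solvable group is Gleason, and Problem \ref{problem} has a positive answer for solvable groups.
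\end{cor}

\begin{proof}
Note that $d(\cj uc,c)=\norm{[u,c\inv]}$. So, for small enough $t$, the hypothesis of Lemma \ref{bootstrap} holds whenever $g\in G$ and $h\in[G,G]$ lie in $B(t/2A)$, as then both $u$ and $c$ belong to $[G,G]$. The commutator estimate therefore holds near $1$ as soon as one of the two entries is in $[G,G]$. Since $c=[g,h]$ always belongs to $[G,G]$, this verifies the hypothesis of Lemma \ref{bootstrap}, with a smaller $t$, for arbitrary $g$ and $h$.

Growth constants pass to subgroups, so the second statement follows by induction on the derived length. The last one then follows from Theorem \ref{lie}, whose proof does not use this corollary.
\end{proof}

We turn to the existence of minimal metrics. The construction below is the subadditive envelope of the escape norm familiar from \cite{gleason,tao}.

\begin{proof}[Proof of Theorem \ref{existence}]
(1)$\Rightarrow$(2): Let $d$ be minimal and let $U$ be as in (\ref{escape}). Then $U_n\subseteq B(1/n)$, so it suffices to choose $\delta$ with $B(\delta)\subseteq V$.

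(2)$\Rightarrow$(3): Condition (2) is preserved when $U$ is shrunk, so we may take $U$ symmetric. The sets $U_n$ are open, and the case $m=1$ shows that they form a neighbourhood basis. Now take $V=U$.

(3)$\Rightarrow$(1): We may assume that $\delta\leqslant1$. With $\inf\emptyset=\infty$, set
$$
\norm g=\min\Big\{1,\;\inf\Big\{\frac1{n_1}+\ldots+\frac1{n_m}\;\Big|\;g\in U_{n_1}\cdots U_{n_m}\Big\}\Big\}.
$$
As the $U_n$ are symmetric, this is a pseudo-length function. If $\norm g<\delta/n$, then each of $g,g^2,\ldots,g^n$ lies in a product $U_{n_1}\cdots U_{n_m}$ with $\sum_i1/n_i<\delta$, and hence in $U$. Thus
$$
\{g\mid\norm g<\delta/n\}\subseteq U_n\subseteq\{g\mid\norm g\leqslant1/n\}.
$$
It follows that $d(g,h)=\norm{g\inv h}$ is a compatible left-invariant metric satisfying (\ref{escape}). So $d$ is minimal.
\end{proof}

Recall that the Effros Borel structure on the set of closed subgroups of a Polish group is generated by the sets $\{H\mid H\cap O\neq\emptyset\}$ with $O$ open.

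\begin{cor}\label{borel}
For every Polish group $G$, the closed subgroups of $G$ admitting a minimal metric form a Borel set.
\end{cor}

\begin{proof}
Fix a countable basis $\mathcal B$ of open subsets of $G$. By Theorem \ref{existence}, a closed subgroup $H$ admits a minimal metric if and only if there is $U\in\mathcal B$ containing $1$ so that, for every $V\in\mathcal B$ containing $1$, there is a rational $\delta>0$ with
$$
(H\cap U_{n_1})\cdots(H\cap U_{n_m})\subseteq\overline V
$$
whenever $\sum_i1/n_i<\delta$. All these quantifiers range over countable sets. The displayed inclusion fails if and only if there are $O_1,\ldots,O_m\in\mathcal B$, each meeting $H$, with $O_i\subseteq U_{n_i}$ and $O_1\cdots O_m\cap\overline V=\emptyset$. This is a Borel condition on $H$.
\end{proof}

\begin{exa}
The first requirement in Theorem \ref{existence}(3) says that $G$ is {\em uniformly NSS}, a property known to be necessary \cite{rosendal}. The second is a form of local convexity and is not redundant. Consider the additive group of $\ell^p$, where $0<p<1$. If $U$ is the open unit ball, then $U_n=\frac1nU$, so $\ell^p$ is uniformly NSS. But, for any identity neighbourhood $U$, there is $\eta>0$ so that $\frac\eta{kn}e_i\in U_{kn}$ for all $i,k,n$. For each $k$, the sums $\frac\eta{kn}(e_1+\ldots+e_n)$ are unbounded as $n\to\infty$. So condition (2) fails and $\ell^p$ has no minimal metric.
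\end{exa}

It remains to prove Theorem \ref{lie}. For (1)$\Rightarrow$(2), we use the exponential length, which H. Ando, M. Doucha and Y. Matsuzawa \cite{ando} showed to be minimal on connected Banach--Lie groups. For (4)$\Rightarrow$(1), the construction of a vector space of one-parameter subgroups follows the locally compact case as presented in \cite{tao}, with completeness and square roots taking the place of compactness. The extraction of roots follows \cite{chevalley,enflo,rosendal}. We shall also use the fact, proved in \cite{rosendal}, that a minimal metric on a completely metrisable group is complete.

\begin{proof}[Proof of Theorem \ref{lie}]
(2)$\Rightarrow$(3) is trivial and (3)$\Rightarrow$(4) is Theorem \ref{main}(1).

(1)$\Rightarrow$(2): A Banach--Lie group is completely metrisable \cite[III.1.1]{bourbaki}. Its exponential map is a diffeomorphism near $0$, with local inverse $\log$, and $\exp X=(\exp\frac X2)^2$. So squares are locally dense. Fix a norm $|\cdot|$ on the Lie algebra and constants $C,\delta>0$ so that $\log\exp X=X$ and
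$$
|\log(\exp X\exp Y)-X-Y|\leqslant C|X||Y|
$$
whenever $|X|,|Y|\leqslant\delta$. Put $\sigma_0=\min\{\frac12,\frac\delta2,\frac1{2C}\}$. If $\sigma=\sum_{i\leqslant m}|X_i|\leqslant\sigma_0$, then induction on $j\leqslant m$ gives
$$
|\log(\exp X_1\cdots\exp X_j)|\leqslant(1+2C\sigma)\sum_{i\leqslant j}|X_i|.
$$
Now define
$$
\norm g=\min\Big\{1,\;\inf\Big\{\sum_i|X_i|\;\Big|\;g=\exp X_1\cdots\exp X_m\Big\}\Big\}.
$$
Then $\norm{\exp X}\leqslant|X|$, while $|\log g|\leqslant(1+2C\norm g)\norm g$ whenever $\norm g<\sigma_0$. So we obtain a compatible left-invariant metric, and $\norm{\exp X}/|X|\to1$ as $X\to0$. Given $K>1$, choose $\eta>0$ so that $|X|\leqslant K\norm{\exp X}$ for $|X|\leqslant\eta$. If $n\norm g<\min\{\sigma_0,\eta/2\}$ and $X=\log g$, then $|nX|\leqslant2n\norm g\leqslant\eta$, and so
$$
n\norm g\leqslant|nX|\leqslant K\norm{g^n}.
$$

(4)$\Rightarrow$(1): Let $d$ be a Gleason metric on $G$. It is minimal and hence complete. We first claim that there are $\rho>0$ and $C\geqslant1$ for which the following estimates hold.
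\begin{enumerate}
\item[(E1)] $n\norm g\leqslant C\norm{g^n}$ if $g,g^2,\ldots,g^n\in B(\rho)$.
\item[(E2)] $d(g_1\cdots g_n,h_1\cdots h_n)\leqslant C\sum_id(g_i,h_i)$ if $\sum_i\norm{h_i}\leqslant\rho$.
\item[(E3)] $d(gh,hg)$ and $d(\cj gh,h)$ are at most $C\norm g\norm h$ if $g,h\in B(\rho)$.
\item[(E4)] $d((gh)^n,g^nh^n)\leqslant Cn^2\norm g\norm h$ if $n\norm g,n\norm h\leqslant\rho$.
\item[(E5)] $n\cdot d(g,h)\leqslant C\cdot d(g^n,h^n)$ if $n\norm g,n\norm h\leqslant\rho$.
\end{enumerate}
Choose constants for the first three by Lemma \ref{basic} and the commutator estimate. Since
\begin{equation}\label{power}
(gh)^n=g^n\cdot\cj{g^{-(n-1)}}h\cdots\cj{g\inv}h\cdot h,
\end{equation}
(E2) and (E3) give (E4) with the constant $C^2$. Next, suppose that $n\norm g,n\norm h\leqslant\min\{\frac\rho2,\frac1{2C^3}\}$ and put $c=g\inv h$. Then
$$
d(g^n,h^n)\geqslant\norm{c^n}-d\big(g^nc^n,(gc)^n\big)\geqslant\frac{n\norm c}C-C^2n^2\norm g\norm c\geqslant\frac{n\norm c}{2C}.
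$$
Decreasing $\rho$ and increasing $C$, we obtain the claim.

Let $\lie$ be the set of continuous homomorphisms $X\colon\R\to G$, and put $(\lambda X)(t)=X(\lambda t)$ and $\exp X=X(1)$. By subadditivity and continuity, $\norm{X(s)}/s\leqslant\liminf_{t\to0^+}\norm{X(t)}/t$ for every $s>0$. This lower limit is finite, by (E1) applied to $X(T/n)$ for a small fixed $T$. So we can define
$$
|X|=\lim_{t\to0^+}\frac{\norm{X(t)}}t=\sup_{t>0}\frac{\norm{X(t)}}t<\infty.
$$

Elements of $\lie$ will be constructed as follows.
\begin{quote}
$(*)$ If $z_{k+1}^2=z_k$ and $\norm{z_k}\leqslant L2^{-k}$ for all $k\geqslant k_0$, then there is $Z\in\lie$ with $|Z|\leqslant L$ and $Z(2^{-k})=z_k$ for all $k\geqslant k_0$.
\end{quote}
Indeed, $m2^{-k}\mapsto z_k^m$ is a well-defined $L$-Lipschitz homomorphism on the dyadic rationals, and it extends to $\R$ because $d$ is complete.

We now make $\lie$ a normed space. Given $X,Y\in\lie$, put $\gamma(t)=X(t)Y(t)$. By (E4),
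\begin{equation}\label{gamma}
d\big(\gamma(t/n)^n,\gamma(t)\big)\leqslant Ct^2|X||Y|
\end{equation}
for all $n\geqslant1$ and all $t\geqslant0$ with $t(|X|+|Y|)\leqslant\rho$. Using this with $n=2$, together with (E2), we see that, for all large $k$ and all $j\geqslant0$,
$$
d\Big(\gamma(2^{-k-j-1})^{2^{j+1}},\gamma(2^{-k-j})^{2^j}\Big)\leqslant C^22^j4^{-k-j}|X||Y|.
$$
So $z_k=\lim_j\gamma(2^{-k-j})^{2^j}$ exists. Clearly $z_{k+1}^2=z_k$ and $\norm{z_k}\leqslant2^{-k}(|X|+|Y|)$. Let $X+Y$ be the element of $\lie$ given by $(*)$. For a dyadic rational $t>0$, the element $(X+Y)(t)$ is a limit of elements $\gamma(t/n)^n$. Hence, by (\ref{gamma}) and continuity,
\begin{equation}\label{sum}
d\big((X+Y)(t),X(t)Y(t)\big)\leqslant Ct^2|X||Y|
\end{equation}
for all $t\geqslant0$ with $t(|X|+|Y|)\leqslant\rho$.

For curves $\alpha,\beta$ in $G$ tending to $1$ as $t\to0^+$, write $\alpha\approx\beta$ if $d(\alpha(t),\beta(t))=o(t)$. By (E2), this equivalence relation respects pointwise products. Also by (E2), if $X,Y\in\lie$ and $X\approx Y$, then, for all small $t>0$,
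$$
d(X(t),Y(t))\leqslant Cn\cdot d\big(X(t/n),Y(t/n)\big)\underset{n\to\infty}\longrightarrow0,
$$
and so $X=Y$. Thus $X+Y$ is the unique element of $\lie$ with $X+Y\approx XY$. By (E3), we have $XY\approx YX$. It follows that $(\lie,+)$ is an abelian group, in which the inverse of $X$ is $(-1)X$, and that $(\lambda+\mu)X=\lambda X+\mu X$. The identity $\lambda(X+Y)=\lambda X+\lambda Y$ holds for $\lambda\geqslant0$ by reparametrisation and for $\lambda=-1$ because the group is abelian. So $\lie$ is a real vector space. As $|X+Y|=\lim_{t\to0^+}\norm{X(t)Y(t)}/t$, the function $|\cdot|$ is a norm and
$$
|X-Y|=\lim_{t\to0^+}\frac{d(X(t),Y(t))}t.
$$
Applying (E2) and (E5) to $X(1/n)$ and $Y(1/n)$ and letting $n\to\infty$, we obtain
\begin{equation}\label{bilip}
\frac1C|X-Y|\leqslant d(\exp X,\exp Y)\leqslant C|X-Y|\qquad\text{for }|X|,|Y|\leqslant\rho.
\end{equation}

Next, we show that $\exp$ is a chart near $0$. Choose $0<\sigma\leqslant\rho$ so that every $f\in B(\sigma)$ is the limit of a sequence $g_i^2$ with $g_i\in B(\rho/2)$. By (E5), the sequence $(g_i)$ is then Cauchy. So $f$ has a square root $g\in B(\rho/2)$, and $2\norm g\leqslant C\norm f$ by (E1).

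Fix $f\in B(\sigma/C^2)$ and put $z_0=f$. Suppose that $z_k$ has been chosen with $z_k^{2^k}=f$ and $2^k\norm{z_k}\leqslant C\norm f$. Then $z_k\in B(\sigma)$, so it has a square root $z_{k+1}$ with
$$
2^{k+1}\norm{z_{k+1}}\leqslant C2^k\norm{z_k}\leqslant C^2\norm f\leqslant\rho.
$$
By (E1), this bound improves to $2^{k+1}\norm{z_{k+1}}\leqslant C\norm f$, and the induction continues. Now $(*)$ gives $Z\in\lie$ with $\exp Z=f$ and $|Z|\leqslant C\norm f\leqslant\rho$. We write $Z=\log f$.

By (\ref{bilip}), the map $\log$ is $C$-Lipschitz on $B(\sigma/C^2)$, and $\log\exp X=X$ for $|X|\leqslant\sigma/C^2$. So $\exp$ is a homeomorphism from the open ball $\{|X|<\sigma/C^2\}$ onto an open identity neighbourhood. Moreover, if $(X_i)$ is a Cauchy sequence in this ball, then $(\exp X_i)$ converges to some $f\in B(\sigma/C^2)$ and $X_i\to\log f$. Thus $\lie$ is a Banach space.

To see that the group operations are smooth in this chart, we use the adjoint representation. For $g\in G$, the metric $d(g\inv ag,g\inv bg)$ is compatible and left-invariant. So, by minimality of $d$, conjugation by $g$ is Lipschitz near $1$ and therefore preserves $\approx$. It follows that $(\Ad(g)X)(t)=\cj g{X(t)}$ defines a bounded linear operator $\Ad(g)$ on $\lie$, and $\Ad$ is evidently a homomorphism. By (E3),
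$$
\norm{\Ad(g)-I}_{\rm op}\leqslant C\norm g\qquad\text{for }g\in B(\rho),
$$
so $\Ad$ is Lipschitz near $1$ in the operator norm. Hence $t\mapsto\Ad(X(t))$ is a norm continuous one-parameter group of operators. It therefore has the form $e^{t\ad X}$, where $\ad X$ is its derivative at $0$ and $\norm{\ad X}_{\rm op}\leqslant C|X|$. By (\ref{sum}), we have $e^{t\ad(X+Y)}=e^{t\ad X}e^{t\ad Y}+o(t)$ as $t\to0^+$, so $\ad$ is linear. Consequently,
$$
\Phi(X)=\int_0^1e^{-s\ad X}\,ds
$$
is a smooth operator valued function of $X$. Fix $\eta>0$ with $2\eta\leqslant\sigma/C^2$ and $e^{C\eta}\leqslant\frac32$. For $|X|\leqslant\eta$, we have $\norm{\Phi(X)-I}_{\rm op}\leqslant\frac12$, so $\Phi(X)$ is invertible.

We claim that, for $|X|,|Y|\leqslant\eta$,
\begin{equation}\label{derivative}
d\big(\exp(X+Y),\ \exp X\cdot\exp(\Phi(X)Y)\big)\leqslant4C^2|Y|^2.
\end{equation}
To see this, observe first that, if $\tau=\sum_i|V_i|\leqslant\rho$, then
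\begin{equation}\label{many}
d\big(\exp V_1\cdots\exp V_n,\ \exp(V_1+\ldots+V_n)\big)\leqslant C^2\tau^2.
\end{equation}
Indeed, put $S_i=V_1+\ldots+V_i$. By (\ref{sum}) and (E2), replacing $\exp S_{i-1}\exp V_i$ by $\exp S_i$ at the beginning of the product moves it by at most $C^2|S_{i-1}||V_i|\leqslant C^2\tau|V_i|$.

Now, by (\ref{sum}) and (E2), $\exp(X+Y)=\lim_n\big(X(1/n)Y(1/n)\big)^n$. By (\ref{power}),
$$
\big(X(1/n)Y(1/n)\big)^n=\exp X\cdot\exp V_1\cdots\exp V_n,\qquad V_i=\tfrac1ne^{-\frac{n-i}n\ad X}Y.
$$
Here $\sum_i|V_i|\leqslant2|Y|\leqslant\rho$, and the Riemann sums $\sum_iV_i$ tend to $\Phi(X)Y$. So (\ref{derivative}) follows from (\ref{many}).

Finally, suppose that $|X|+2|Y|<\eta/C$ and, for $|t|<2$, put
$$
Z(t)=\log\big(\exp X\cdot\exp(tY)\big),
$$
so that $|Z(t)|<\eta$. Fix $t$ and let $W=\Phi(Z(t))\inv Y$. Since $\exp Z(t+s)=\exp Z(t)\cdot\exp(sY)$, the estimate (\ref{derivative}) gives
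$$
d\big(\exp(Z(t)+sW),\ \exp Z(t+s)\big)=O(s^2)
$$
as $s\to0$. By (\ref{bilip}), it follows that $Z(t+s)=Z(t)+sW+O(s^2)$. In other words,
$$
Z'(t)=\Phi(Z(t))\inv Y,\qquad Z(0)=X.
$$
The right-hand side of this equation is a smooth function of $Z$ and $Y$. By the smooth dependence of solutions on initial values and parameters \cite[IV.1]{lang}, $Z(1)=\log(\exp X\exp Y)$ is a smooth function of $(X,Y)$ near $(0,0)$.

Thus multiplication is smooth near the identity in the chart $\log$. In the same chart, inversion is $X\mapsto-X$ and conjugation by any $g\in G$ is the bounded linear map $\Ad(g)$ near $0$. These three facts imply that the left translates of a sufficiently small restriction of the chart form an atlas making $G$, with its given topology, a Lie group modelled on $\lie$; see \cite[III.1.9]{bourbaki} or \cite[Theorem II.2.1]{neeb}.
\end{proof}

\end{document}
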